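# Tree covers measure Nagata dimension: $\mathbb R^d$ needs $d$ trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a metric space with a constant-stretch cover by $k$ trees has Nagata dimension at most $k$. With the known converse, this determines the number of trees needed by every metric space to within one. In particular $\mathbb R^d$ needs at least $d$ trees, which is the lower bound in a conjecture of Bikeev, Kupavskii and Turevskii. We obtain exact answers for covers by ultrametrics, for snowflaked spaces, and for the class of doubling spaces of a given Assouad dimension.

## 1. Introduction

Let $(X,\delta)$ be a finite metric space. A *tree metric* on $X$ is the restriction of the path metric of a finite weighted tree whose vertex set contains $X$. It is *dominating* if it is at least $\delta$. Dominating tree metrics $t_1,\dots,t_k$ form a *cover of stretch $\alpha\ge 1$* if
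$$\min_i t_i(x,y)\le \alpha\,\delta(x,y)\qquad\text{for all }x,y\in X.$$

For an arbitrary nonempty metric space $X$, let $\tau(X)$ be the least $k$ such that, for some $\alpha$, every finite subset has a cover of stretch $\alpha$ by $k$ trees. Define $\tau_{\rm ult}(X)$ in the same way using ultrametrics. Finite ultrametrics are tree metrics, so $\tau\le\tau_{\rm ult}$.

### The problem and previous results

Le, Pham, Than and Tran [LPTT] ask for the minimum number of trees giving constant stretch in Euclidean and doubling metrics. Bikeev, Kupavskii and Turevskii [BKT] conjecture that $\tau(\mathbb R^d)=d$. The following was known.

* **Upper bounds.** Chan's shifted quadtrees [Ch] give $\tau(\mathbb R^d)\le 2\lceil d/2\rceil+1$. Nagata dimension $n$ implies $\tau\le n+1$ [LPTT], so $\tau(\mathbb R^d)\le d+1$.
* **Low dimensions.** We have $\tau(\mathbb R^2)=2$ [BKT, LMSZ]. The torus example of Chen, Tan and Xu [CTX] gives $\tau(\mathbb R^3)\ge3$, as noted in [LPTT].
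* **A restricted model.** At least $(d+1)/2$ trees are needed for *strong* covers of $\mathbb R^d$, in which one tree must serve whole neighbourhoods of a pair [BKT].
* **General metrics.** With $k\ge3$ trees, some $n$-point metrics require stretch $\Omega_k(n^{1/(k-1)^2})$ [CHTX]. Stretch $n^{O(1/k^2)}\log n$ is always possible [PPT].

The last two exponents correspond to dimension about $k^2$, that is, to about $\sqrt d$ trees in dimension $d$. To my knowledge, no lower bound linear in $d$ was known for ordinary tree covers of $\mathbb R^d$.

### New results

An *$s$-chain* is a finite sequence of points with consecutive distances at most $s$. A set is *$(m,s,D)$-colourable* if it has an $m$-colouring in which every monochromatic $s$-chain has diameter at most $D$. For $m=0$ this means that the set is empty.

The *Nagata dimension* $\dim_N X$ is the least $n$ such that, for some $c$, the space $X$ is $(n+1,s,cs)$-colourable for every $s>0$ (see [LS, LPTT]). For $0<\theta<1$, let $X^\theta$ denote the snowflake $(X,\delta^\theta)$.

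**Theorem A.** For every nonempty metric space $X$ and every $0<\theta<1$,
$$\dim_N X\le\tau(X)\le\dim_N X+1,\qquad \tau_{\rm ult}(X)=\tau(X^\theta)=\dim_N X+1 .$$

The upper bounds come from the construction in [LPTT]. The three lower bounds are new.

**Theorem B.** Let $d\ge2$ and $\varepsilon_d=2^{-2d^2-3}$. Every cover of the Euclidean grid $\{1,\dots,N\}^d$ by $d-1$ trees, or by $d$ ultrametrics, has stretch at least
$$\tfrac12\big((N-1)/\sqrt d\big)^{\varepsilon_d}.$$
Hence $\tau(\mathbb R^d)\in\{d,d+1\}$ and $\tau_{\rm ult}(\mathbb R^d)=d+1$.

By [PPT], the exponent in such a bound must tend to $0$ as $d$ grows.

The *Assouad dimension* of $X$ is the infimum of those $\beta$ for which subsets of aspect ratio $\rho$ have $O(\rho^\beta)$ points. It is finite exactly when $X$ is doubling.

**Theorem C.** For every real $\beta\ge0$, the maximum of $\tau(X)$ over spaces of Assouad dimension at most $\beta$ is exactly $\lfloor\beta\rfloor+1$.

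This answers the doubling question in terms of Assouad dimension. For $\mathbb R^d$ we prove the conjectured lower bound. We do **not** prove the other half of the conjecture, that $d$ trees suffice when $d\ge3$.

All three theorems follow from a finite statement. Its constants are uniform, so it also applies to classes of graphs or metrics.

**Main Theorem.** Let the finite space $(X,\delta)$ have a cover $t_1,\dots,t_k$ of stretch $\alpha$. Put $c=(2\alpha)^{2^{2k^2+3}}$. Then for every $s>0$:

* **(a)** $X$ is $(k+1,s,cs)$-colourable.
* **(b)** If the $t_i$ are ultrametrics, $X$ is $(k,s,cs)$-colourable.
* **(c)** If $\delta^p$ is a metric for some $p>1$, then $X$ is $(k,s,c's)$-colourable, where $c'$ depends only on $\alpha,k,p$.

### The method

A tree cover is an approximate tropical decomposition
$$\delta\le t_1\oplus\dots\oplus t_k\le\alpha\delta,\qquad \oplus=\min .$$
Cartwright and Chan [CC] bound the length of exact tropical decompositions, including decompositions into tree matrices (whose internal edges are negative). They assign each entry to a summand attaining it. Relations between two entries $ab,a'b'$ and the cross entries $ab',a'b$ then restrict what a single summand can carry.

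Our argument also uses cross entries, and removes one summand at a time. Their exact relations do not survive approximation. Instead we record pairs that the removed trees cannot serve as the support of a real matrix of bounded rank. Bounded rank forces nonzero cross entries between nearby pairs, and these cross entries tie the pairs together in the next tree. Each tree is examined at several different scales.

The rank bound for products of equivalence relations goes back to [LNP, Al]. Lemma 1 is the standard union argument of dimension theory (compare [LS]). Lemma 2 uses breadth-first layering of a chordal graph, as in [BCD].

In Sections 2–4, $X$ is finite and $B(z,s)$ is the closed $\delta$-ball. We regard the edges of a weighted tree as real intervals.

## 2. Two colouring lemmas

Colourability is preserved by passing to a subset, decreasing $s$, or increasing $D$. A union can always be coloured using disjoint palettes. The next two lemmas save colours.

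**Lemma 1.** Suppose $Y$ is $(m,s,D)$-colourable, $Y'$ is $(m,s',D')$-colourable, and $s'\ge D+2s$. Then $Y\cup Y'$ is $(m,s,D'+2s')$-colourable.

*Proof.* Use the colouring of $Y'$ on $Y'$, and that of $Y$ elsewhere. In a monochromatic $s$-chain, each run of points outside $Y'$ has diameter at most $D$. This settles chains that miss $Y'$. For any other chain, its points in $Y'$ form a monochromatic $s'$-chain, and every remaining point is within $D+s\le s'$ of one of them. ∎

A tree-like set needs two colours. The next lemma shows that these two colours can also absorb one arbitrary colour class.

**Lemma 2.** Let $0<s\le D$, and let $U\subseteq X$ be $(1,3s,D)$-colourable. Let $t$ be a dominating tree metric on $X$. Suppose $W\subseteq X$ and $f:W\to X$ satisfy
$$\delta(z,f(z))\le s,\qquad \delta(z,z')\le s\ \Longrightarrow\ t(f(z),f(z'))\le D$$
for all $z,z'\in W$. Then $U\cup W$ is $(2,s,45D)$-colourable.

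*Proof.* We may assume $W\cap U=\emptyset$. Let $P$ be the set of points of $W$ within distance $s$ of $U$. Partition $W$ into *blocks*: the classes of $P$ under connection by $s$-chains in $P$, and the singletons of $W\setminus P$. Moving each point of an $s$-chain in $P$ to a nearest point of $U$ gives a $3s$-chain. So every block has diameter at most $D+2s\le3D$.

Let $T$ be a tree realizing $t$. For a block $v$, let $T_v$ be the union of the closed balls in $T$ of radius $D/2$ about the points $f(z)$, $z\in v$. By hypothesis, $T_v$ is connected. Let $H$ be the intersection graph of these subtrees. It has two properties.

1. Blocks containing points at distance at most $s$ are equal or adjacent.
2. Adjacent blocks contain points at distance at most $D+2s\le3D$, because $t\ge\delta$.

Choose a root in each component of $H$. The *depth* of a block, and of its points, is its graph distance from the root. Colour red all points of $P$ and all points of $W$ of depth $2\bmod3$. Colour the rest of $W$, and all of $U$, blue.

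Blue points of $W$ are at distance more than $s$ from $U$. So a monochromatic $s$-chain meeting $U$ stays in $U$ and has diameter at most $D$.

Along an $s$-chain in $W$, the depth changes by at most one per step. A blue chain avoids the depths $2\bmod3$. A red chain never steps between depths $3j$ and $3j+1$, since both points would lie in $P$ and hence in the same block. Thus the blocks met by a monochromatic chain in $W$ form a connected set $\mathcal C$ in $H$ with depths in $\{h,h+1,h+2\}$, where $h$ is their minimum depth.

We claim that any two blocks of $\mathcal C$ are at distance at most $7$ in $H$. If $h\le1$, go through the root block $o$. If $h\ge2$, the subtree $T_{\mathcal C}=\bigcup_{v\in\mathcal C}T_v$ is disjoint from $T_o$. Hence there is a point $q\in T_{\mathcal C}$ lying on every path in $T$ from $T_o$ to $T_{\mathcal C}$.

For $v\in\mathcal C$, take a shortest path $o=v_0,\dots,v_\ell=v$ in $H$. The union of the $T_{v_i}$ is connected, so some $T_{v_i}$ contains $q$. This $v_i$ is equal or adjacent to a block of $\mathcal C$, so $i\ge h-1$ and $\ell-i\le3$. Blocks whose subtrees contain $q$ form a clique. The claim follows.

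A path of length $7$ has eight blocks and seven gaps between them. So the chain has diameter at most $15\cdot3D$. ∎

## 3. Sets of pairs with bounded rank

Let $M$ be a real symmetric matrix indexed by $X$. Call $ab$ an *edge of $M$* if $M(a,b)\ne0$. Loops $a=b$ are allowed. Put
$$Z(M,s)=\{z\in X: B(z,s)\text{ contains both ends of some edge of }M\}.$$

**Lemma 3.** For every tree metric $t$ on $X$ and every $w>0$, there is a symmetric matrix $K$ of rank at most $4$ such that
$$t(a,b)\le w\ \Longrightarrow\ K(a,b)=0\ \Longrightarrow\ t(a,b)\le4w .$$

*Proof.* Root the tree. For each integer $i$, consider the connected components of the set of points whose distance from the root lies in $[iw,(i+2)w)$. Each component has diameter at most $4w$. The components with $i$ even partition the tree, and so do those with $i$ odd. A path of length at most $w$ lies in a single part of one of these two partitions.

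Label the parts of each partition by distinct real numbers. This gives functions $\ell_0,\ell_1$ on $X$. Take
$$K(a,b)=(\ell_0(a)-\ell_0(b))(\ell_1(a)-\ell_1(b)).$$
Expanding the product writes $K$ as a sum of four matrices of rank at most one. ∎

The next lemma is the cross-entry argument. Wherever a certain bounded quantity does not grow between two scales, nearby edges can be selected coherently.

**Lemma 4.** Let $M$ be symmetric of rank at most $r$. To each set $B\subseteq X$ containing an edge one can assign a number $\Phi(B)\in\{1,\dots,r^2\}$, nondecreasing under inclusion, with the following property.

For $0<u\le S$, let
$$Y(u,S)=\{z\in Z(M,u):\Phi(B(z,u))=\Phi(B(z,2S))\}.$$
There is a map $f:Y(u,S)\to X$ such that:

* $\delta(z,f(z))\le u$ for every $z$;
* if $\delta(z,z')\le S$, then $f(z)$ and $f(z')$ are joined by a path of at most $r$ edges of $M$ inside $B(z,u)\cup B(z',u)$.

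*Proof.* A *cell* is a subset of $X$ that contains an edge and induces a connected graph. For a cell $C$, let $V(C)\subseteq\mathbb R^X$ be the span of the rows $M(a,\cdot)$ with $a\in C$. Then $1\le\dim V(C)\le r$.

*(i) Two points of a cell are joined within it by a path of at most $r$ edges.* Let $v_0,\dots,v_\ell$ be a shortest such path. The matrix $(M(v_{i-1},v_j))_{1\le i,j\le\ell}$ is triangular with nonzero diagonal. So $\ell\le r$.

*(ii) If $V(C)=V(C')$, then $C\cup C'$ is a cell.* Take an edge $ab$ in $C$. Row $a$ is a linear combination of rows indexed by $C'$. So some cross entry $M(a',b)$ with $a'\in C'$ is nonzero.

For a set $B$ containing an edge, let $h(B)$ be the maximum of $\dim V(C)$ over cells $C\subseteq B$. Let $\mathcal V(B)$ be the set of spaces $V(C)$ attaining this maximum.

*(iii) $|\mathcal V(B)|\le r$.* Choose cells $C_1,\dots,C_q\subseteq B$ representing the distinct spaces, and an edge $a_ib_i$ in each. If $M(a_i,b_j)\ne0$ for some $i\ne j$, then $C_i\cup C_j$ is a cell whose span has dimension greater than $h(B)$. This is impossible. So $(M(a_i,b_j))$ is diagonal with nonzero diagonal, and $q\le r$.

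Define
$$\Phi(B)=r\,(h(B)-1)+|\mathcal V(B)|\in\{1,\dots,r^2\}.$$
Let $B\subseteq B'$. If $h(B)<h(B')$, then $\Phi(B)<\Phi(B')$ by (iii). Otherwise $\mathcal V(B)\subseteq\mathcal V(B')$. So $\Phi(B)\le\Phi(B')$, and equality forces $\mathcal V(B)=\mathcal V(B')$.

Fix a linear order on the finitely many spaces $V(C)$. For $z\in Y(u,S)$, choose a cell $C_z\subseteq B(z,u)$ whose span is the first member of $\mathcal V(B(z,u))$. Let $f(z)$ be any point of $C_z$.

Suppose $z,z'\in Y(u,S)$ and $\delta(z,z')\le S$. Then $B(z',u)\subseteq B(z,2S)$, so
$$\Phi(B(z',u))\le\Phi(B(z,2S))=\Phi(B(z,u)).$$
By symmetry, equality holds. Therefore
$$\mathcal V(B(z',u))=\mathcal V(B(z,2S))=\mathcal V(B(z,u)),$$
and so $V(C_z)=V(C_{z'})$. Now (ii) and (i) give the required path. ∎

## 4. Proof of the Main Theorem

We prove a stronger statement by induction on the number of trees. Cases (a), (b), (c) refer to the hypotheses of the Main Theorem. Fix $\alpha$, and in case (c) also fix $p$.

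**Proposition 5.** For all integers $m\ge0$ and $r\ge1$ there is $\Lambda=\Lambda(m,r)\ge2$, independent of $X$, with the following property. Let $t_1,\dots,t_m$ be dominating tree metrics, let $M$ be symmetric of rank at most $r$, and let $s>0$. Assume:

> $(*)$ Every edge $ab$ of $M$ with $\delta(a,b)\le\Lambda s$ satisfies $t_i(a,b)\le\alpha\delta(a,b)$ for some $1\le i\le m$.

Then $Z(M,s)$ is $(m^*,s,\Lambda s)$-colourable, where $m^*=m+1$ in case (a) and $m^*=m$ in cases (b) and (c).

*Proof.* For $m=0$ take $\Lambda=2$. Then $(*)$ says that there is no edge of length at most $2s$, so $Z(M,s)$ is empty.

Let $m\ge1$ and write $t=t_m$. Set
$$\lambda=\Lambda(m-1,4r),\qquad A=12r\alpha\lambda,\qquad
Q=\begin{cases}1&\text{in (a), (b)},\\ \lceil(6A)^{p/(p-1)}\rceil&\text{in (c)},\end{cases}$$
$$R=50AQ,\qquad \Lambda=R^{r^2}.$$

**Step 1: remove the last tree.** Let $\sigma>0$ satisfy $\lambda\sigma\le\Lambda s$. Apply Lemma 3 to $t$ with $w=\alpha\lambda\sigma$, and let $M_\sigma$ be the entrywise product of $M$ and $K$. It is symmetric and has rank at most $4r$.

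An edge $ab$ of $M_\sigma$ with $\delta(a,b)\le\lambda\sigma$ is an edge of $M$ with $t(a,b)>w\ge\alpha\delta(a,b)$. By $(*)$, it is served by one of $t_1,\dots,t_{m-1}$. The induction hypothesis therefore gives
$$Z_\sigma:=Z(M_\sigma,\sigma)\ \text{ is }\ (m^*-1,\sigma,\lambda\sigma)\text{-colourable}.\tag{1}$$
If $z\notin Z_\sigma$, then $K$ vanishes on every edge of $M$ in $B(z,\sigma)$. So for such $z$,
$$t(a,b)\le4\alpha\lambda\sigma\quad\text{for every edge }ab\text{ of }M\text{ in }B(z,\sigma).\tag{2}$$

**Step 2: colour one set $Y(u,Qu)$.** Let $0<u\le\Lambda s/R$. We claim that
$$Y(u,Qu)\ \text{ is }\ (m^*,u,45AQu)\text{-colourable}.\tag{3}$$

Since $3\lambda Q\le R$, Step 1 applies with $\sigma=3u$ and with $\sigma=3Qu$. Put
$$W=Y(u,Qu)\setminus(Z_{3u}\cup Z_{3Qu}),$$
and let $f$ be the map from Lemma 4. Summing (2) along the path given by that lemma, we get for $z,z'\in W$
$$\delta(z,z')\le u\ \Longrightarrow\ t(f(z),f(z'))\le Au,\tag{4}$$
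$$\delta(z,z')\le Qu\ \Longrightarrow\ t(f(z),f(z'))\le AQu.\tag{5}$$

*Case (a).* Here $Q=1$. By (1), $Z_{3u}$ is $(m,3u,3\lambda u)$-colourable. Let $U$ be one of its colour classes. By (4), Lemma 2 applies at scale $u$ with $D=Au$, so $U\cup W$ is $(2,u,45Au)$-colourable. Keeping the other $m-1$ classes gives (3).

*Case (b).* Again $Q=1$. By (4) and the ultrametric inequality, the image under $f$ of a $u$-chain in $W$ has $t$-diameter at most $Au$. The chain itself then has $\delta$-diameter at most $(A+2)u$. Use one colour for $W$ and the $m-1$ colours from (1) for $Z_{3u}$.

*Case (c).* Since $Q\ge\lambda+2$, statement (1) and Lemma 1 show that $Z_{3u}\cup Z_{3Qu}$ is $(m-1,\,3u,\,3(\lambda+2)Qu)$-colourable. It remains to show that one colour suffices for $W$.

Suppose a $u$-chain $z_0,\dots,z_n$ in $W$ has $t(f(z_0),f(z_n))\ge(Q+2)Au$. Let $\gamma$ be the path in the tree from $f(z_0)$ to $f(z_n)$, parametrized by length. It is contained in the union of the paths between consecutive points $f(z_i)$. By (4), each of its points is within $Au/2$ of some $f(z_i)$.

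For $j=0,\dots,Q+2$, choose a point $y_j$ of the chain with $f(y_j)$ within $Au/2$ of $\gamma(jAu)$. Since $t\ge\delta$,
$$\delta(y_j,y_{j+1})\le2Au+2u\le3Au.$$
The triangle inequality for $\delta^p$ and the choice of $Q$ give
$$\delta(y_0,y_{Q+2})\le3Au\,(Q+2)^{1/p}\le6AQ^{1/p}u\le Qu.$$
But $t(f(y_0),f(y_{Q+2}))\ge(Q+1)Au$, contradicting (5).

Hence every $u$-chain in $W$ has diameter at most $(Q+2)Au+2u\le45AQu$. This proves (3) in all cases.

**Step 3: combine the scales.** Put $s_j=R^js$ for $0\le j\le r^2$, and $Y_j=Y(s_j,Qs_j)$ for $j<r^2$.

For $z\in Z(M,s)$, the $r^2+1$ numbers $\Phi(B(z,s_j))$ are nondecreasing and lie in $\{1,\dots,r^2\}$. Two consecutive ones are therefore equal. Since $s_{j+1}\ge2Qs_j$, the point $z$ lies in some $Y_j$.

We show by induction on $j$ that $Y_0\cup\dots\cup Y_j$ is $(m^*,s,47AQs_j)$-colourable. For $j=0$ this follows from (3). The induction step follows from (3) and Lemma 1, because
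$$s_{j+1}\ge47AQs_j+2s,\qquad 45AQs_{j+1}+2s_{j+1}\le47AQs_{j+1}.$$
Finally, $47AQs_{r^2-1}\le\Lambda s$. This proves the proposition. ∎

*Proof of the Main Theorem.* Apply Proposition 5 with $m=k$ and $r=1$, taking $M$ to be the all-ones matrix. Then $(*)$ holds and $Z(M,s)=X$.

It remains to bound $\Lambda(k,1)$ in cases (a) and (b). Put $L_j=\Lambda(k-j,4^j)$ and $b=600\cdot4^k\alpha$. Then $L_k=2$ and $L_j\le(bL_{j+1})^{16^j}$. Hence $bL_j\le(bL_{j+1})^{2^{4j+1}}$, and so
$$L_0\le(2b)^{2^{2k^2-k}}.$$
Since $2b\le(2\alpha)^{2k+11}$ and $2k+11\le2^{k+3}$, we get $L_0\le c$. ∎

## 5. Proofs of Theorems A, B and C

We include a proof of the known converse [LPTT], in the ultrametric form that we need.

**Lemma 6.** If a finite space $X$ is $(k,s,cs)$-colourable for every $s>0$, then it has a cover by $k$ ultrametrics of stretch $(3c+4)^2$.

*Proof.* Put $\mu=3c+4$. For each $j\in\mathbb Z$ take a $(k,3\mu^j,3c\mu^j)$-colouring, and let $U_{ij}$ be the closed $\mu^j$-neighbourhood of its $i$th class. Every $\mu^j$-chain in $U_{ij}$ has diameter at most $(3c+2)\mu^j$.

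Call $x,y$ an *$(i,j)$-link* if $x,y\in U_{ij}$ and $\delta(x,y)\le\mu^j$. Let $\sim_{ij}$ be the equivalence relation generated by the $(i,l)$-links with $l\le j$.

We claim that its classes have diameter at most $\mu^{j+1}$. For very negative $j$ they are singletons. For the induction step, consider a path of links. Each portion using only levels below $j$ has diameter at most $\mu^j$. So the endpoints of the level-$j$ links, if there are any, form a $\mu^j$-chain in $U_{ij}$. The whole path therefore has diameter at most $(3c+2)\mu^j+2\mu^j=\mu^{j+1}$.

For $x\ne y$ let $t_i(x,y)=\mu^{j+1}$, where $j$ is least with $x\sim_{ij}y$. This is a dominating ultrametric. If $\mu^{j-1}<\delta(x,y)\le\mu^j$ and $x$ has colour $i$ at level $j$, then $x,y$ is an $(i,j)$-link. Hence $t_i(x,y)\le\mu^2\delta(x,y)$. ∎

*Proof of Theorem A.* The failure of a colouring is witnessed by a finite chain. By compactness of $\{1,\dots,m\}^X$, a space is $(m,s,D)$-colourable if and only if all its finite subsets are. Also $\dim_NX^\theta=\dim_NX$, directly from the definition.

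Parts (a), (b) and (c) of the Main Theorem, the last with $p=1/\theta$, now give the three lower bounds. Lemma 6 gives the upper bounds. ∎

We next use the $d$-dimensional Hex theorem [Ga]. It implies that every $d$-colouring of $\{1,\dots,N\}^d$ has a monochromatic sequence joining two opposite faces, with consecutive points at $\ell_\infty$-distance at most $1$.

*Proof of Theorem B.* Suppose there is such a cover with stretch $\alpha$. By the Main Theorem, the grid is $(d,\sqrt d,c\sqrt d)$-colourable with $c=(2\alpha)^{1/\varepsilon_d}$. The Hex theorem forces $c\sqrt d\ge N-1$, which is the stated bound. The upper bounds follow from Theorem A and the standard fact $\dim_N\mathbb R^d=d$ [LS]. ∎

*Proof of Theorem C.* Le Donne and Rajala [LR, Theorem 1.1] proved that the Nagata dimension of any metric space is at most its Assouad dimension. With Theorem A, this gives $\tau(X)\le\lfloor\beta\rfloor+1$.

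For the lower bound put $n=\lfloor\beta\rfloor$. The case $n=0$ is trivial, so let $n\ge1$. We construct a space of Assouad dimension at most $n$ with $\tau\ge n+1$.

Let $\theta_j=j/(j+1)$ for $j\ge1$. By part (c) of the Main Theorem and the Hex theorem, there is $N_j\ge2$ such that the $\theta_j$-snowflake of $\{1,\dots,N_j\}^n$ has no cover by $n$ trees of stretch $j$. Put $a_1=1$ and $a_{j+1}=nN_ja_j$. Define $\omega(0)=0$, $\omega(1)=1$, and
$$\omega(x)=\omega(a_j)\,(x/a_j)^{\theta_j}\qquad(a_j\le x\le a_{j+1}).$$
On $[1,\infty)$, the function $\omega$ increases and $\omega(x)/x$ decreases. So $\omega$ is subadditive, and $\omega(\|x-y\|_2)$ is a metric on $\mathbb Z^n$. Call this space $X$.

The subset $a_j\cdot\{1,\dots,N_j\}^n$ is a rescaled copy of the $j$th snowflaked grid. Hence $\tau(X)\ge n+1$.

Fix $0<\theta<1$. All but finitely many $\theta_j$ exceed $\theta$, so there is $c_\theta>0$ with
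$$\omega(y)/\omega(x)\ge c_\theta(y/x)^\theta\qquad(1\le x\le y).$$
A subset of $X$ of aspect ratio $\rho$ therefore has Euclidean aspect ratio at most $(\rho/c_\theta)^{1/\theta}$, and so has $O(\rho^{n/\theta})$ points. Letting $\theta\to1$ shows that $X$ has Assouad dimension at most $n$. ∎
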